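\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\kbar}{{\mathchar'26\mkern-9mu k}}

\begin{document}

\centerline{\LARGE Asymptotic commutativity of every $\CP^{p,q}$:}
\vskip .25cm
\centerline{\LARGE an exact and invariant star product}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every indefinite complex projective space $\CP^{p,q}$, $p\ge0$, $q\ge1$, has an isometry preserving quantization which becomes commutative at its boundary. Earlier evidence for this was perturbative and was confined to $p=0$ or $q=1$. It relied on global canonical coordinates, which do not exist when $p\ge1$. We instead reduce the Weyl calculus to a unitary ladder representation of $SU(p+1,q)$, and show that the resulting symbol map is one-to-one. This gives an exact, invariant star product on functions which are smooth up to the boundary. The Killing vectors receive no quantum corrections at any point. At a fixed value of the noncommutativity parameter, the star product differs from the pointwise product by a term vanishing linearly at the boundary, and this rate is optimal above two dimensions. The case of $\CP^{1,2}$ gives a quantized Euclidean $AdS_4$ which is asymptotically anti-de Sitter. On it we solve the massless scalar field equation exactly, for arbitrary smooth boundary data.
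\end{abstract}

\section{Introduction}

In the $AdS/CFT$ correspondence \cite{Maldacena} the dual field theory lives on an ordinary manifold, the boundary of the bulk. General arguments suggest, however, that quantum gravity makes the bulk noncommutative \cite{DFR}. To combine the two ideas one needs to know whether noncommutativity dies off at infinity. It does for quantized Euclidean $AdS_2$ \cite{PS1}, where boundary correlation functions have been computed both perturbatively \cite{PS1,APS} and exactly \cite{PS2}.

Lizzi, Pinzul, Stern and Xu \cite{LPSX} posed the problem for the spaces $\CP^{p,q}$, of which Euclidean $AdS_2=\CP^{0,1}$ is the simplest. They asked for a quantization preserving $su(p+1,q)$ in which 1) the star product tends to the pointwise product at the boundary, and 2) the corrections to the Killing vectors tend to zero there. Using power series in the noncommutativity parameter, they found evidence for both properties on $\CP^{0,1}$, $\CP^{1,1}$ and $\CP^{0,2}$, and they indicated extensions to $\CP^{0,q}$ and $\CP^{p,1}$. The general case was left open. So in particular was $\CP^{1,2}$, which underlies noncommutative $AdS_4$ \cite{Hasebe,SS,MS}.

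Here we settle the problem for all $p$ and $q$, without perturbation theory, and with a stronger answer to the second question. Write $M=\CP^{p,q}$ and $n=p+q+1$. Let $\Mb$ be the closure of $M$ in $\CP^{n-1}$, and let $\rho$ be the function (\ref{rho}), which vanishes to first order on the boundary $\partial M$. For each value
\begin{equation}
\hbar=\frac1{\ell+n/2}\ ,\qquad \ell=1,2,3,\dots\ ,\label{hbar}
\end{equation}
we construct a $*$-algebra ${\cal A}$ of bounded operators, acting irreducibly on a unitary representation of $SU(p+1,q)$, and a one-to-one symbol map $\sigma:{\cal A}\to C^\infty(\Mb)$. The star product is $\sigma(A)\star\sigma(B)=\sigma(AB)$. We prove that it has the following properties.

\begin{enumerate}
\item[I.] At fixed $\hbar$, any two symbols satisfy
\begin{equation}
f\star g=fg+{\cal O}(\rho)\ ,\qquad [f,g]_\star=i\hbar\gamma_{-1}\{f,g\}+{\cal O}(\rho^2)\ ,\label{resI}
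\end{equation}
where $\gamma_{-1}=1+{\cal O}(\hbar^2)$ is a nonzero constant. Every function in $C^\infty(\Mb)$ agrees with some symbol to infinite order at $\partial M$. If $p+q\ge2$, the rate ${\cal O}(\rho)$ cannot be improved at any boundary point.

\item[II.] The boundary and commutative limits are uniform in each other. To functions $f,g\in C^\infty(\Mb)$ one can assign symbols $f_\hbar,g_\hbar$ such that
\begin{equation}
|f_\hbar-f|\le C\hbar^2\rho\ ,\qquad
\Big|f_\hbar\star g_\hbar-f_\hbar g_\hbar-\frac{i\hbar}2\{f,g\}\Big|\le C\hbar^2\rho\label{resII}
\end{equation}
on all of $M$, with $C$ independent of $\ell$.

\item[III.] The star product is $SU(p+1,q)$ invariant. It extends to the classical embedding coordinates $x_a^{\;b}$, and these generate the classical Killing vectors $\kappa_a^{\;b}$ exactly,
\begin{equation}
[x_a^{\;b},f]_\star=-\kbar\,\kappa_a^{\;b}f\ .\label{resIII}
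\end{equation}
The noncommutativity parameter $\kbar=\hbar(1+{\cal O}(\hbar^2))$ is a nonzero real constant.

\item[IV.] Modulo compact operators, the norm closure of ${\cal A}$ is the commutative algebra $C(\partial M)$.
\end{enumerate}

For $p=0$, results of this kind follow from Berezin's quantization of the ball \cite{Berezin} and the theory of Toeplitz operators \cite{Coburn}. Property IV is of the type familiar from generalized Toeplitz algebras \cite{BG}. The new content lies in obtaining I--III together for $p\ge1$, where the invariant metric is indefinite and fully covariant coherent states are unavailable.

Invariant star products on all $\CP^{p,q}$ were constructed by Schmitt and Sch\"otz \cite{SchSch} (see also \cite{Schmitt}), extending the reduction method of \cite{BBEW}. Their products are formal series on smooth functions, and are defined non-formally on functions that extend holomorphically to the whole complexified orbit. Our problem calls instead for estimates at fixed $\hbar$, for functions with arbitrary smooth boundary behavior. We share with these works the idea of reducing from $\mathbb{C}^n$. Our other ingredients with a prior history are the ladder representations \cite{KV}, which are standard for $\CP^{1,2}$ \cite{SS,MS}, and the $SU(p+1,q)$ covariance of the Weyl calculus on $\mathbb{C}^n$ \cite{Folland,Cahen}. The invariant spectral distributions of the indefinite oscillator were studied in \cite{GS}, and a related covariant calculus for the real form $SL(n,\mathbb{R})$ was developed in \cite{PU}.

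Section 2 describes $\CP^{p,q}$ and its boundary, and explains why a new method is needed when $p\ge1$. In Section 3 we construct the symbol map, derive its boundary expansion and prove that it is one-to-one. Properties I--IV are derived in Section 4. Section 5 treats $\CP^{1,2}$ and $AdS_4$, and Section 6 contains concluding remarks.

\section{$\CP^{p,q}$}

\subsection{Definition}

We use the conventions of \cite{LPSX}. Let $z^a$, $a=1,\dots,n$, be coordinates on $\mathbb{C}^n$. Let $z^*_a$ be their complex conjugates, with the index lowered by the diagonal metric having $p+1$ plus signs and $q$ minus signs. Splitting $z=(z_+,z_-)$ accordingly, we set
\begin{equation}
J=z^*_az^a=|z_+|^2-|z_-|^2\ ,\qquad |z|^2=|z_+|^2+|z_-|^2\ .
\end{equation}
The space $M$ is the hyperboloid $J=1$ modulo an overall phase. We shall also need the space $M_-$, obtained in the same way from $J=-1$.

Write $\partial_a=\partial/\partial z^a$, $\bar\partial^a=\partial/\partial z^*_a$ and $\Box=\partial_a\bar\partial^a$. The Poisson bracket on $M$ is obtained by restricting to $J=1$ the bracket
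\begin{equation}
\{F,G\}=-i\,(\partial_aF\,\bar\partial^aG-\bar\partial^aF\,\partial_aG)\label{pb}
\end{equation}
of phase invariant functions. The embedding coordinates and Killing vectors are
\begin{equation}
x_a^{\;b}=z^*_az^b\ ,\qquad \kappa_a^{\;b}=-i\{x_a^{\;b},\,\cdot\,\}=z^b\partial_a-z^*_a\bar\partial^b\ .
\end{equation}

A function $f$ on $M$ (or $M_-$) can be regarded as a function on the region $J>0$ (or $J<0$) with $z^a\partial_af=z^*_a\bar\partial^af=0$. For such functions, direct substitution gives
\begin{equation}
J\,\partial_af=z^*_b\,\kappa_a^{\;b}f\ ,\qquad J\,\bar\partial^bf=-z^a\kappa_a^{\;b}f\ ,\label{deriv}
\end{equation}
\begin{equation}
J\,\Box f=Lf\ ,\qquad L=-\tfrac12\,\kappa_a^{\;b}\kappa_b^{\;a}\ .\label{casimir}
\end{equation}

\subsection{The asymptotic region}

The space $M$ is the open subset $J>0$ of $\CP^{n-1}$. Its boundary $\partial M$ is the smooth hypersurface $J=0$, on which $SU(p+1,q)$ acts transitively. A defining function for the boundary is
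\begin{equation}
\rho=\frac J{|z|^2}=\frac{{\cal Z}^2}{1+\sum_i|\zeta^i|^2}\ ,\label{rho}
\end{equation}
where $\zeta^i=z^i/z^n$ are the affine coordinates and ${\cal Z}^2=\zeta^i\zeta^*_i-1$. Thus $\rho\to0$ is the asymptotic limit ${\cal Z}\to0$ of \cite{LPSX}. When a function on $\mathbb{C}^n$ is evaluated at a point of $M$ we take $J=1$, so that $|z|^2=1/\rho\ge1$.

We say that a smooth function $G$ on $\mathbb{C}^n\setminus\{0\}$ has weight $e$ if $G(\lambda z)=|\lambda|^{2e}G(z)$ for all complex $\lambda\neq0$. On $M$ it equals $\rho^{-e}$ times an element of $C^\infty(\Mb)$. Any $f\in C^\infty(\Mb)$ extends to a function $\tilde f$ of weight zero. The bracket (\ref{pb}) lowers the weight by one, and $J$ has zero bracket with phase invariant functions. Hence
\begin{equation}
\{f,g\}={\cal O}(\rho)\ ,\qquad \{\rho f,g\}={\cal O}(\rho^2)\ ,\qquad f,g\in C^\infty(\Mb)\ .\label{pbrho}
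\end{equation}

The first estimate is sharp at every boundary point if $p+q\ge2$. Indeed, at a null vector $z$ the gradient $\partial_a\tilde f$ of a real function can be any covector annihilating $z$. On these covectors the metric has $p$ positive directions, $q-1$ negative directions and one null direction. We can therefore choose $\partial_a\tilde f$ to be non-null, and take $\partial_a\tilde g=i\partial_a\tilde f$. Then $\{\tilde f,\tilde g\}(z)\ne0$.

\subsection{Canonical coordinates and coherent states}

There are two obstructions to the usual methods when $p\ge1$.

The first concerns the procedure of \cite{LPSX}, which starts from canonical coordinates identifying $M$ with $\mathbb{C}^{p+q}$. The homotopy $[z_+:z_-]\mapsto[z_+:tz_-]$, $0\le t\le1$, retracts $M$ onto $\CP^p$. For $p\ge1$ the space $M$ is thus not contractible, and no such coordinates exist. In particular, the piecewise defined map given in \cite{LPSX} for $\CP^{1,1}$ is not a global chart.

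The second concerns symbols defined as expectation values. Suppose that a family of pure or mixed states, labeled by $M$, were covariant under all of $SU(p+1,q)$. The density matrix at a point would commute with the stabilizer $U(p,q)$, which is noncompact for $p\ge1$. Its eigenspaces with nonzero eigenvalue would be finite dimensional unitary representations of the stabilizer, whose matrix elements cannot all tend to zero at infinity. This contradicts the Howe--Moore theorem \cite{HM}, by which all matrix elements of a unitary representation of $SU(p+1,q)$ without invariant vectors vanish at infinity. Such a family can be covariant under a subgroup, for instance $SO(4,1)$ in the case of $\CP^{1,2}$, but not under the full group. To leave all the Killing vectors undeformed we use Weyl symbols instead.

\section{Quantization}

\subsection{Operators}

We quantize $\mathbb{C}^n$ by imposing $[\hat z^a,\hat z^\dagger_b]=\hbar\,\delta^a_b$. The components of $\hat z_+/\sqrt\hbar$ are then lowering operators, and those of $\hat z_-/\sqrt\hbar$ are raising operators. Let $N_\pm$ be the two total number operators, and let $\Op(F)$ be the operator on Fock space with Weyl symbol $F$. For the values (\ref{hbar}),
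\begin{equation}
\hat J=\Op(J)=\hbar\Big(N_+-N_-+\frac{p+1-q}2\Big)=1+\hbar\,(N_+-N_--\ell-q)\ .
\end{equation}
The constraint $\hat J=1$ selects an infinite dimensional subspace ${\cal H}$, which carries a unitary irreducible ladder representation of $SU(p+1,q)$ \cite{KV}. The projector onto it is
\begin{equation}
\Pi=\frac1{2\pi}\int_{-\pi}^\pi d\theta\;e^{i\theta(\hat J-1)/\hbar}\ .\label{proj}
\end{equation}

Put $\langle y\rangle=\sqrt{1+|y|^2}$. For an integer $d$, let $\Gamma^d$ be the space of smooth phase invariant functions on $\mathbb{C}^n$ whose real derivatives obey
\begin{equation}
|D^\alpha F(y)|\le C_\alpha\langle y\rangle^{2d-|\alpha|}\ .\label{shubin}
\end{equation}
We call $F\in\Gamma^d$ classical if $F\sim F_d+F_{d-1}+\cdots$, with $F_e$ of weight $e$. This means that the remainder after $K$ terms obeys the bounds of $\Gamma^{d-K}$ away from the origin. We use three standard facts about the Moyal product, which is defined by $\Op(F)\Op(G)=\Op(F\#G)$ \cite{Shubin,Hormander,Folland}.

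\begin{enumerate}
\item If $F\in\Gamma^d$ and $G\in\Gamma^e$, then
\begin{equation}
F\#G=FG+\frac{i\hbar}2\{F,G\}+\hbar^2R\ ,\qquad R\in\Gamma^{d+e-2}\ ,\label{moyal}
\end{equation}
with bounds on $R$ that are uniform for $0<\hbar\le1$. If $F$ and $G$ are classical, so is $F\#G$.

\item For $F\in\Gamma^d$, the operator $\Op(F)$ is bounded if $d=0$ and compact if $d<0$.

\item The map $\Op$ is covariant under linear canonical transformations, and the Moyal series is exact when one factor is a polynomial. In particular, for any phase invariant tempered distribution $F$,
\begin{equation}
[x_a^{\;b},F]_\#=-\hbar\,\kappa_a^{\;b}F\ ,\qquad J\#F=F\#J=\Big(J-\frac{\hbar^2}4\Box\Big)F\ .\label{exact}
\end{equation}
\end{enumerate}

Each such $\Op(F)$ commutes with $\Pi$. We define
\begin{equation}
{\cal A}^d=\{\Op(F)\,\Pi\;:\;F\in\Gamma^d\ \text{classical}\}\ ,\qquad {\cal A}={\cal A}^0\ ,
\end{equation}
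so that ${\cal A}^d{\cal A}^e\subset{\cal A}^{d+e}$. The $*$-algebra ${\cal A}$ contains all finite matrices in the Fock basis of ${\cal H}$, because their Weyl symbols are phase invariant Schwartz functions. It therefore acts irreducibly.

Different functions $F$ can give the same operator $A=\Op(F)\Pi$. We shall need the following consequence:
\begin{equation}
F_d=0\ \text{ on the cone }J=0\quad\Longrightarrow\quad A\in{\cal A}^{d-1}\ .\label{lower}
\end{equation}
To see this, fix a smooth radial function $\psi$ which is $0$ for $|z|\le\frac14$ and $1$ for $|z|\ge\frac12$. Write $F_d=JG$, with $G$ of weight $d-1$. Then $F-(J-1)\#(\psi G)$ is a classical element of $\Gamma^{d-1}$. It gives the same $A$, since $(\hat J-1)\Pi=0$.

\subsection{Symbols}

Regard $A\in{\cal A}^d$ as an operator on the whole Fock space, and let $W_A$ be its Weyl symbol. This is a phase invariant tempered distribution which, unlike $F$, depends only on $A$. We define the symbol of $A$ on $M$ by averaging $W_A$ across the hyperboloids near $J=1$:
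\begin{equation}
\sigma(A)(z)=\frac1c\int ds\;\chi(s)\,W_A(\sqrt s\,z)\ ,\qquad \chi(s)=\chi_0(s)\,e^{\epsilon(s-1)}\ .\label{sigma}
\end{equation}
Here $\chi_0\ge0$ is a smooth function supported in $[\frac12,2]$ with $\chi_0(1)=1$, and $\epsilon$ is a real number. The constant $c$ is fixed by $\sigma(\Pi)=1$, and will be shown to be real and nonzero. To begin with, (\ref{sigma}) is a distribution on $M$. Since $J$ is invariant, $\sigma$ commutes with the action of $SU(p+1,q)$. It also takes adjoints to complex conjugates.

The parameter $\epsilon$ serves to avoid accidental zeros. Let $v$ be a nonzero real analytic function on $s>0$. Then $\int\chi v\,ds$ is an entire function of $\epsilon$, which is not identically zero by uniqueness of the Laplace transform. So, for any countable list of such functions $v$,
\begin{equation}
\int ds\;\chi(s)\,v(s)\ne0\label{generic}
\end{equation}
holds for the whole list unless $\epsilon$ lies in a countable set. We shall use (\ref{generic}) for three countable lists, in Sections 3.3, 3.4 and 5.2. We fix one $\epsilon$ which works for all of them and for all $\ell$.

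We now compute $W_A$. For $|\theta|<\pi$, the Weyl symbol of $e^{i\theta\hat J/\hbar}\,\Op(F)$ is given by a form of Mehler's formula,
\begin{equation}
U_\theta(z)=\jt^n\,e^{2itJ/\hbar}\,\big(e^{-i\hbar t\Box/2}F\big)(\jt z)\ ,\qquad t=\tan\frac\theta2\ .\label{mehler}
\end{equation}
To check it, let $E=z^a\partial_a+z^*_a\bar\partial^a$, and use
\[
\partial_\theta=\tfrac12\jt^2\partial_t\ ,\qquad e^{-\alpha J}\,\Box\,e^{\alpha J}=\alpha^2J+\alpha(n+E)+\Box\ .
\]
One finds that $\partial_\theta U_\theta$ and $\frac i\hbar(J-\frac{\hbar^2}4\Box)U_\theta$ are both obtained by inserting
\[
\frac i\hbar\jt^2J(z)+\frac t2(n+E)-\frac{i\hbar}4\jt^2\,\Box
\]
in front of $e^{-i\hbar t\Box/2}F$ in (\ref{mehler}). By (\ref{exact}), $e^{-i\theta\hat J/\hbar}\Op(U_\theta)$ is then independent of $\theta$. Since $U_0=F$, this proves (\ref{mehler}).

Combining (\ref{proj}), (\ref{sigma}) and (\ref{mehler}) gives an explicit expression for the symbol,
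\begin{equation}
c\,\sigma(A)(z)=\int_{-\infty}^\infty dt\;m(t)\int ds\;\chi(s)\,e^{2its/\hbar}\,\big(e^{-i\hbar t\Box/2}F\big)(\sqrt s\,\jt z)\ ,\label{master}
\end{equation}
where
\begin{equation}
m(t)=\frac1\pi\,\jt^{n-2}\,e^{-\frac{2i}\hbar\arctan t}=\frac1\pi\,\frac{(1-it)^{\ell+n-1}}{(1+it)^{\ell+1}}\ .
\end{equation}
This holds in the sense of distributions on $M$. The estimates which follow show that the $t$ integral converges absolutely and locally uniformly in $z$, so it also holds pointwise.

\subsection{Boundary expansion}

In the estimates (\ref{disp}), (\ref{Ibound}) and (\ref{uniform}) below, the constants are independent of $\hbar$. They depend on the function being estimated only through finitely many of its bounds (\ref{shubin}).

\subsubsection{The propagator}

We first control $e^{-i\tau\Box}$ for all real $\tau$. Suppose that $F$ obeys (\ref{shubin}). Phase invariance is not needed for this step, and $d$ may be any real number. We claim that for $|y|\ge\frac12$, any $K\ge0$ and all large $N$,
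\begin{equation}
\Big|e^{-i\tau\Box}F(y)-\sum_{k<K}\frac{(-i\tau\Box)^k}{k!}F(y)\Big|\le C\Big(|\tau|^K|y|^{2d-2K}+|\tau|^{N-n}|y|^{-N}\Big)\ .\label{disp}
\end{equation}

Choose a smooth function $\varphi$ equal to $1$ on the ball of radius $\frac14$ and supported in the ball of radius $\frac12$. Split $F=F_{\rm near}+F_{\rm far}$, where $F_{\rm near}(y')=\varphi\big((y'-y)/|y|\big)F(y')$.

In Fourier space $\Box$ is multiplication by a real quadratic form. The Taylor remainder for $F_{\rm near}$ is therefore at most $C|\tau|^K\int|\omega|^{2K}|\widehat{F}_{\rm near}(\omega)|\,d^{2n}\omega$. The rescaled functions $|y|^{-2d}F_{\rm near}(y+|y|\,\cdot\,)$ are supported in a fixed ball, and each of their derivatives is bounded uniformly in $y$. This gives the first term in (\ref{disp}).

The function $F_{\rm far}$ vanishes near $y$, so it does not contribute to the Taylor polynomial. It obeys (\ref{shubin}) uniformly in $y$, and
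\[
e^{-i\tau\Box}F_{\rm far}(y)={\rm const}\cdot\tau^{-n}\int d^{2n}y'\;e^{-iJ(y-y')/\tau}\,F_{\rm far}(y')
\]
as an oscillatory integral. The gradient of $J(y-y')$ has length $2|y-y'|$. On the support of $F_{\rm far}$ this exceeds a fixed multiple of both $|y|$ and $\langle y'\rangle$. Each integration by parts thus gains a factor $C|\tau|/(|y|\langle y'\rangle)$. After $N>\max(n,2d+2n)$ of them the integral converges, and we obtain the second term in (\ref{disp}).

\subsubsection{The symbol}

Inserting the Taylor polynomial in (\ref{master}) produces the terms $I_k[\Box^kF]$, where
\begin{equation}
I_k[G](z)=\int dt\;m(t)\,\frac{(-i\hbar t/2)^k}{k!}\int ds\;\chi(s)\,e^{2its/\hbar}\,G(\sqrt s\,\jt z)\ .\label{Ik}
\end{equation}
Only the values of $G$ at $|y|\ge1/\sqrt2$ enter. Suppose that $G$ obeys the bounds of $\Gamma^e$ there. Every $s$ derivative of $G(\sqrt s\jt z)$ is then ${\cal O}(\jt^{2e}\rho^{-e})$. Integrating by parts $j$ times bounds the $s$ integral by $C\langle t/\hbar\rangle^{-j}\jt^{2e}\rho^{-e}$, and taking $j$ large gives
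\begin{equation}
|I_k[G]|\le C\,\hbar^{2k+1}\rho^{-e}\ .\label{Ibound}
\end{equation}

Now apply (\ref{disp}) with $K'$ terms, $\tau=\hbar t/2$ and $y=\sqrt s\jt z$. The remainder contributes to (\ref{master}) at most
\[
C\int dt\,\Big(\hbar^{K'}\jt^{n-2+2d-K'}\rho^{K'-d}+\hbar^{N-n}\jt^{-2}\rho^{N/2}\Big)\ ,
\]
which converges for $K'\ge n+2d$. Given $K$, take $K'$ and $N$ large, and use (\ref{Ibound}) for the terms with $K\le k<K'$. We obtain, for every $K\ge0$,
\begin{equation}
\Big|c\,\sigma(A)-\sum_{k<K}I_k[\Box^kF]\Big|\le C\,\hbar^{2K+1}\rho^{K-d}\ .\label{uniform}
\end{equation}

If $G$ has weight $e$, it factors out of (\ref{Ik}). Thus $I_k[G]=c_{k,e}\,G$, where the constants $c_{k,e}$ are real by the symmetry $t\to-t$. In particular
\begin{equation}
c_{0,e}=\frac1\pi\int dt\;\frac{(1-it)^{\ell+n-1+e}}{(1+it)^{\ell+1-e}}\int ds\;\chi(s)\,s^e\,e^{2its/\hbar}\ ,\qquad c=c_{0,0}\ .\label{c0e}
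\end{equation}
We need two properties of these numbers.

First, on $s>0$ the Fourier transform of the rational function in (\ref{c0e}) comes entirely from the residue at $t=i$. For $e\le\ell$ it is $e^{-2s/\hbar}$ times a polynomial of degree exactly $\ell-e$. Hence $c_{0,e}\ne0$ for all $e\le\ell$, by (\ref{generic}).

Second, put $t=\hbar\nu/2$. The rational function becomes $\langle\hbar\nu/2\rangle^{n-2+2e}e^{-\frac{2i}\hbar\arctan(\hbar\nu/2)}$, which differs from $e^{-i\nu}$ by at most $\hbar^2$ times a fixed polynomial in $|\nu|$. The $s$ integral is a fixed Schwartz function of $\nu$. Fourier inversion and $\chi(1)=1$ then give $c_{0,e}=\hbar(1+{\cal O}(\hbar^2))$ for each $e$.

It follows that $\hbar/|c|$ is bounded uniformly in $\ell$, and that
\begin{equation}
\gamma_e\equiv\frac{c_{0,e}}c=1+{\cal O}(\hbar^2)\ ,\qquad\gamma_0=1\ ,\qquad\gamma_e\ne0\ \text{ for all }e\le\ell\ .\label{gamma}
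\end{equation}
For classical $F$, (\ref{Ibound}) and (\ref{uniform}) now give the boundary expansion at fixed $\hbar$,
\begin{equation}
\sigma(A)=\sum_{j+k<K}\frac{c_{k,d-j-k}}c\;\Box^kF_{d-j}+{\cal O}(\rho^{K-d})\ .\label{expansion}
\end{equation}
Its leading term is
\begin{equation}
\sigma(A)=\gamma_d\,F_d+{\cal O}(\rho^{1-d})\ .\label{leading}
\end{equation}

The expansion can be differentiated. The Killing vectors preserve the weight and commute with $\Box$. By covariance, applying $\kappa_a^{\;b}$ to the remainder in (\ref{expansion}) gives the remainder belonging to $\kappa_a^{\;b}F\in\Gamma^d$. All repeated Killing derivatives of the remainder are therefore continuous and ${\cal O}(\rho^{K-d})$. By (\ref{deriv}), evaluated at $|z|=1$, its ordinary derivatives of order $r$ are continuous and ${\cal O}(\rho^{K-d-r})$. As $K$ is arbitrary,
\begin{equation}
\rho^d\,\sigma(A)\in C^\infty(\Mb)\ ,\qquad A\in{\cal A}^d\ .\label{smooth}
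\end{equation}

\subsection{The star product}

To transfer the operator product to functions, we must show that an operator is determined by its symbol. We prove that
\begin{equation}
A\in{\cal A}^\ell\ ,\quad\sigma(A)=0\qquad\Longrightarrow\qquad A=0\ .\label{inj}
\end{equation}

Suppose that $A\in{\cal A}^d$, with $d\le\ell$, has zero symbol. By (\ref{gamma}) and (\ref{leading}), $F_d$ vanishes on the cone, so $A\in{\cal A}^{d-1}$ by (\ref{lower}). Repeating this, $A$ lies in every ${\cal A}^d$. It then remains bounded when multiplied on both sides by any power of the oscillator Hamiltonian $\Op(|z|^2)$. Its Fock matrix elements thus decrease faster than any power, which means that $W=W_A$ is a Schwartz function. From $\hat JA=A$ and (\ref{exact}),
\begin{equation}
\hbar^2\,\Box W=4(J-1)\,W\ .\label{wave}
\end{equation}

We separate variables in the manner usual for analysis on hyperboloids \cite{HT}. Let $w(s)$ be the restriction of $W$ to $J=s$. We regard it as a function on $M$ if $s>0$, and on $M_-$ if $s<0$. The invariant volume of these spaces grows polynomially in $|z|$. Hence $w(s)$ and all its Killing derivatives are square integrable, and depend smoothly on $s\neq0$. Using (\ref{casimir}), equation (\ref{wave}) becomes
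\begin{equation}
s^2w''+ns\,w'+Lw=\frac4{\hbar^2}\,s(s-1)\,w\ .\label{ode}
\end{equation}
The Casimir operator $L$ is essentially self-adjoint on the smooth vectors of any unitary representation \cite{NS}, here $L^2(M)$ or $L^2(M_-)$. Let $P$ be its spectral projector for a bounded interval. Then $Pw$ obeys (\ref{ode}) with $L$ a bounded operator, and it suffices to show that $Pw=0$ for every such $P$.

\subsubsection{The region $J>0$}

When $L$ is replaced by a number $\lambda$, equation (\ref{ode}) reduces to Whittaker's equation. Its decaying solution is
\begin{equation}
u_\lambda(s)=s^{-n/2}\,{\sf W}_{1/\hbar,\,\mu}(4s/\hbar)\ ,\qquad\mu^2=\frac{(n-1)^2}4-\lambda\ .
\end{equation}
The Whittaker function ${\sf W}_{1/\hbar,\mu}(r)$ is entire and even in $\mu$. For large $r$ it is asymptotic to $r^{1/\hbar}e^{-r/2}$, locally uniformly in $\mu$ \cite{DLMF}. So $u_\lambda$ is entire in $\lambda$, real for real $\lambda$, and never the zero solution. Both $u_\lambda$ and $u'_\lambda$ decay exponentially.

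Define $u_L(s)$ on the range of $P$ by the spectral theorem. The Wronskian $s^n(u_LPw'-u_L'Pw)$ is independent of $s$. It tends to zero as $s\to\infty$, so it vanishes. Set
\[
h=\big(u_L^2+u_L'^{\,2}\big)^{-1}\big(u_LPw+u_L'Pw'\big)\Big|_{s=1}\ .
\]
The vanishing of the Wronskian shows that $Pw$ and $u_Lh$ have the same Cauchy data at $s=1$. Hence $Pw(s)=u_L(s)h$ for all $s>0$. The condition $\sigma(A)=0$ now gives
\begin{equation}
b(L)\,h=0\ ,\qquad b(\lambda)=\int ds\;\chi(s)\,u_\lambda(s)\ .
\end{equation}
Since $L^2(M)$ is separable, $L$ has at most countably many eigenvalues. By (\ref{generic}), $b$ is nonzero at each of them, and also at $\lambda=0$. The zeros of the entire function $b$ therefore form a countable set which contains no eigenvalue. The spectral projector of such a set is zero, so $h=0$. We conclude that $W=0$ for $J\ge0$.

\subsubsection{The region $J<0$}

The Schwartz functions $W$ and $EW$ now vanish to infinite order on the cone. The distance from a point $y$ to the cone is at most $|J(y)|/|y|$. Taking $y=\sqrt{|s|}\,z$ with $J(z)=-1$, Taylor's theorem gives
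\[
|w(s)(z)|+|s\,w'(s)(z)|\le C_K\,|s|^{K/2}\,|z|^{-K}
\]
for every $K$. Hence the $L^2$ norm of the pair $V=(Pw,\,sPw')$ vanishes faster than any power of $|s|$ as $s\to0^-$.

On the other hand, (\ref{ode}) gives $\|sV'\|\le C\|V\|$ on any interval $s_0\le s<0$. Gronwall's inequality then yields $\|V(s_0)\|\le|s_0/s|^C\,\|V(s)\|$. Letting $s\to0^-$ shows that $V(s_0)=0$. Thus $W=0$ everywhere, which proves (\ref{inj}).

We may therefore define
\begin{equation}
\sigma(A)\star\sigma(B)=\sigma(AB)\ ,\qquad A,B\in{\cal A}^\ell\ .\label{star}
\end{equation}
With this product, $\sigma({\cal A})\subset C^\infty(\Mb)$ is an associative algebra isomorphic to ${\cal A}$. Its unit is $1$, and its involution is complex conjugation.

\section{Asymptotic commutativity}

\subsection{The boundary limit}

Let $f$ and $g$ be the symbols of the elements $\Op(F)\Pi$ and $\Op(G)\Pi$ of ${\cal A}$. By (\ref{leading}) and (\ref{smooth}), $f-F_0$ and $g-G_0$ lie in $\rho\,C^\infty(\Mb)$. By (\ref{moyal}), $F\#G$ has leading term $F_0G_0$, while $[F,G]_\#\in\Gamma^{-1}$ has leading term $i\hbar\{F_0,G_0\}$. Applying (\ref{leading}) to each of these,
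\begin{equation}
f\star g=F_0G_0+{\cal O}(\rho)\ ,\qquad[f,g]_\star=i\hbar\gamma_{-1}\{F_0,G_0\}+{\cal O}(\rho^2)\ .
\end{equation}
Together with (\ref{pbrho}), this is (\ref{resI}).

Next we show that symbols can have any Taylor series at the boundary. Let $f\in C^\infty(\Mb)$. Suppose we have found $F$ with $f-\sigma(\Op(F)\Pi)=\rho^jh$, where $h\in C^\infty(\Mb)$. For $j=0$ we may take $F=0$. By (\ref{leading}), adding $\gamma_{-j}^{-1}\,\psi\,|z|^{-2j}\,\tilde h$ to $F$ raises $j$ by one. The successive terms have decreasing weight, so they admit an asymptotic sum in $\Gamma^0$ \cite{Shubin}. The corresponding symbol differs from $f$ by ${\cal O}(\rho^K)$ for every $K$.

Apply this to the two functions found at the end of Section 2.2. Since $\gamma_{-1}\ne0$, we obtain symbols whose star commutator vanishes exactly to first order at the chosen boundary point. This completes the proof of I.

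\subsection{The commutative limit}

For $f,g\in C^\infty(\Mb)$, take $F=\psi\tilde f$ and $G=\psi\tilde g$, which do not depend on $\hbar$. Let $f_\hbar$ and $g_\hbar$ be the symbols of $\Op(F)\Pi$ and $\Op(G)\Pi$. In the region that enters (\ref{Ik}), the functions $F$, $G$ and $FG$ have weight zero, and $\{F,G\}$ has weight $-1$. From (\ref{uniform}) with $K=1$, and the bound on $\hbar/|c|$, we get
\begin{align}
f_\hbar&=f+{\cal O}(\hbar^2\rho)\ ,\qquad g_\hbar=g+{\cal O}(\hbar^2\rho)\ ,\nonumber\\
\sigma\big(\Op(FG)\Pi\big)&=fg+{\cal O}(\hbar^2\rho)\ ,\\
\sigma\big(\Op(\{F,G\})\Pi\big)&=\gamma_{-1}\{f,g\}+{\cal O}(\hbar^2\rho^2)\ .\nonumber
\end{align}
By (\ref{uniform}) with $K=0$, the remainder in (\ref{moyal}) contributes ${\cal O}(\hbar^2\rho^2)$ to $f_\hbar\star g_\hbar$. All the constants are uniform in $\ell$ and on $M$. Adding these contributions, and using (\ref{gamma}) and (\ref{pbrho}), we obtain (\ref{resII}). This proves II.

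\subsection{Embedding coordinates and Killing vectors}

The star product is invariant because $\sigma$ is covariant and one-to-one. The group action on ${\cal H}$ is generated by the operators $\hat X_a^{\;b}=\Op(x_a^{\;b})\Pi\in{\cal A}^1$. The Moyal series and (\ref{exact}) give
\begin{equation}
\hat X_a^{\;a}=1\ ,\qquad \hat X_a^{\;b}\hat X_b^{\;c}=\Big(1+\frac{n\hbar}2\Big)\hat X_a^{\;c}-\Big(\frac\hbar2+\frac{(n-1)\hbar^2}4\Big)\delta_a^c\ .
\end{equation}
These are the quantum versions of the relations ${\rm tr}\,x=1$ and $x^2=x$ obeyed on $\CP^{p,q}$, and they fix all the Casimir operators.

Since $\Box x_a^{\;b}=\delta_a^b$, the exponential in (\ref{master}) terminates, and
\begin{equation}
\sigma(\hat X_a^{\;b})=\gamma_1\,x_a^{\;b}+\frac{c_{1,0}}c\,\delta_a^b\ .
\end{equation}
Here $\gamma_1\neq0$ because $\ell\ge1$. The classical function $x_a^{\;b}$ is therefore itself a symbol. For $f=\sigma(A)$ with $A\in{\cal A}^\ell$, covariance gives $\sigma([\hat X_a^{\;b},A])=-\hbar\,\kappa_a^{\;b}f$. Hence (\ref{resIII}) holds with
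\begin{equation}
\kbar=\frac\hbar{\gamma_1}\ .
\end{equation}
In particular,
\begin{equation}
[x_a^{\;b},x_c^{\;d}]_\star=-\kbar\,\big(\delta_a^d\,x_c^{\;b}-\delta_c^b\,x_a^{\;d}\big)\ .
\end{equation}
This is the algebra required of the noncommutative embedding coordinates in \cite{LPSX}, and here the classical coordinates satisfy it. The noncommutative Killing vectors $\kappa_a^{\star\,b}=-\kbar^{-1}[x_a^{\;b},\,\cdot\,]_\star$ equal $\kappa_a^{\;b}$ throughout $M$. This proves III.

\subsection{The boundary algebra}

By Section 4.1, the map $A\mapsto\sigma(A)|_{\partial M}=F_0|_{\partial M}$ is a $*$-homomorphism of ${\cal A}$ onto $C^\infty(\partial M)$. It does not depend on $\chi$. By (\ref{lower}) its kernel is ${\cal A}^{-1}$, which consists of compact operators. The norm closure $\bar{\cal A}$ contains the algebra ${\cal K}$ of all compact operators on ${\cal H}$, since ${\cal A}$ contains the finite matrices. We thus have a unital $*$-homomorphism $\iota:C^\infty(\partial M)\to\bar{\cal A}/{\cal K}$ with dense range.

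If $C>\sup|f|$, then $C^2-|f|^2$ is the square of a smooth real function, so $\|\iota(f)\|\le C$. Hence $\iota$ extends to $C(\partial M)$. The extension is onto, because homomorphisms of $C^*$-algebras have closed range. Its kernel consists of the functions vanishing on some closed $SU(p+1,q)$ invariant subset of $\partial M$. That subset is not empty, since $\dim{\cal H}=\infty$ implies $\iota(1)\ne0$. By transitivity it is all of $\partial M$. Therefore
\begin{equation}
\bar{\cal A}/{\cal K}\simeq C(\partial M)\ ,
\end{equation}
which is IV.

\section{$\CP^{1,2}$}

\subsection{Euclidean $AdS_4$}

For $p=1$, $q=2$, introduce the quaternions $Z_+=z^1+{\bf j}z^2$ and $Z_-=z^3+{\bf j}z^4$. On $\Mb$ we have $|Z_-|\le|Z_+|$ and $Z_+\ne0$. The usual twistor projection
\begin{equation}
\xi=Z_-Z_+^{-1}
\end{equation}
is therefore a smooth $S^2$ fibration of $\Mb$ over the closed unit ball in $\mathbb{R}^4$. The subgroup $Sp(1,1)\simeq Spin(4,1)$ of $SU(2,2)$ acts on $\xi$ by M\"obius transformations. The open ball is thus Euclidean $AdS_4$, with conformal boundary $S^3$. Moreover,
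\begin{equation}
\rho=\frac{1-|\xi|^2}{1+|\xi|^2}=\frac1{\cosh r}\ ,
\end{equation}
where $r$ is the geodesic distance from the origin. The space ${\cal H}$ is a doubleton representation, of the kind used to define the fuzzy four-hyperboloid \cite{SS}.

The results of Section 4 now apply directly. Every smooth function on the closed ball agrees with a symbol to infinite order at the boundary. For any two such symbols,
\begin{equation}
f\star g=fg+{\cal O}(e^{-r})\ .
\end{equation}
The product can depend on the $S^2$ fiber, which is how higher spin modes arise in \cite{SS}. We see that this dependence decays at least as fast as $e^{-r}$. The ten $so(4,1)$ Killing vectors are undeformed, and act on the boundary values as the conformal algebra of $S^3$. Quantized $AdS_4$ is therefore asymptotically anti-de Sitter, as was expected in \cite{LPSX}.

\subsection{Exact solutions}

Following the two-dimensional case \cite{PS2}, define the noncommutative Laplacian $\hat\Delta$ as the quadratic Casimir operator of $so(4,1)$, acting on ${\cal A}$ by commutators. We shall solve $\hat\Delta\Phi=0$ with prescribed boundary values. For this we need a covariant map from functions to operators. It is given, for any $p$ and $q$, by
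\begin{equation}
Q(f)=\frac1{c'}\,\Op\big(\chi(J)f\big)\,\Pi\ ,\qquad f\in C^\infty(\Mb)\ ,
\end{equation}
with a constant $c'$ fixed below. From (\ref{exact}) and the invariance of $J$,
\begin{equation}
[\hat X_a^{\;b},Q(f)]=-\hbar\,Q(\kappa_a^{\;b}f)\ .\label{Qcov}
\end{equation}

The function $\chi(J)f$ does not in general obey (\ref{shubin}), so we must show that $Q(f)\in{\cal A}$. Write $\chi(J)f=\chi(J)F$ with $F=\psi\tilde f$, and $\chi(J)=\int dt\,a(t)\,e^{2itJ/\hbar}$ with $a$ a Schwartz function. Set
\[
F^{(t)}=e^{i\hbar t\Box/2}\big[F(\,\cdot\,/\jt)\big]\ .
\]
The functions $F(\,\cdot\,/\jt)$ obey the bounds of $\Gamma^0$ uniformly in $t$, and they equal $F$ for $|y|\ge\jt/2$. Apply (\ref{disp}) to them and to their derivatives, using a translate to cover $|y|<\frac12$. This shows that, for every $K$,
\[
F^{(t)}-\sum_{k<K}\frac{(i\hbar t\Box/2)^k}{k!}F\ \in\ \Gamma^{-K}\ ,
\]
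with bounds growing at most polynomially in $t$. Now apply (\ref{mehler}) to $F^{(t)}$, multiply by $\Pi$, and integrate over $t$. We get
\begin{equation}
\Op\big(\chi(J)f\big)\Pi=\Op\Big(\int dt\;a(t)\,\frac{(1+it)^\ell}{(1-it)^{\ell+n}}\,F^{(t)}\Big)\,\Pi\ .
\end{equation}
By the preceding bounds, the integral is a classical element of $\Gamma^0$. Its leading term is $c'\tilde f$, where
\[
c'=\int dt\;a(t)\,\frac{(1+it)^\ell}{(1-it)^{\ell+n}}\ .
\]
Taking the residue at $t=-i$ expresses $c'$ as the integral of $\chi(s)e^{-2s/\hbar}$ against a nonzero polynomial. So $c'\ne0$ by (\ref{generic}). Hence $Q(f)\in{\cal A}$, and its symbol equals $f$ on $\partial M$.

We return to $AdS_4$. Given $\phi_0\in C^\infty(S^3)$, let $h$ be its ordinary harmonic extension to the ball, and put
\begin{equation}
\phi=h+\tfrac12\,(1-|\xi|^2)\;\xi\cdot\nabla h\ .
\end{equation}
This function is smooth on the closed ball. It solves the Laplace equation of $AdS_4$, namely $(1-|\xi|^2)\nabla^2\phi+4\,\xi\cdot\nabla\phi=0$, as one checks for each homogeneous harmonic polynomial $h$. It is therefore annihilated by the classical $so(4,1)$ Casimir operator. From (\ref{Qcov}),
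\begin{equation}
\Phi=Q(\phi)\in{\cal A}\ ,\qquad\hat\Delta\Phi=0\ ,\qquad\sigma(\Phi)\big|_{\partial M}=\phi_0\ .
\end{equation}
Every smooth source on the commutative three-sphere thus extends to an exact, bounded solution in the noncommutative bulk.

\section{Concluding remarks}

We have shown that each $\CP^{p,q}$ has an exact star product, realized in a unitary representation, which is fully invariant and becomes commutative at the boundary. Corrections to the Killing vectors, such as those found in \cite{LPSX}, depend on the choice of symbols, and our choice removes them for all $p$ and $q$. The operator algebra and its boundary algebra do not depend on the profile $\chi$, which plays the role of an ordering prescription.

The construction has some limits. The parameter $\hbar$ takes the discrete values (\ref{hbar}), and $\epsilon$ must avoid a countable set which we have not determined. Unbounded factors are allowed in (\ref{star}) only up to growth $\rho^{-\ell}$, since (\ref{c0e}) gives $\gamma_e=0$ for $e>\ell$. For two unbounded symbols, of growth $\rho^{-d}$ and $\rho^{-e}$, (\ref{leading}) shows that the leading terms multiply with an extra constant $\gamma_{d+e}/(\gamma_d\gamma_e)$. This constant is $1+{\cal O}(\hbar^2)$ for fixed $d$ and $e$. It is symmetric, so such symbols still commute to leading order at the boundary.

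We have not computed boundary correlation functions. The solutions of Section 5.2 supply the bulk fields needed for that computation on $AdS_4$. It would be interesting to learn whether quantization only rescales the two-point function, as happens in two dimensions \cite{PS2}.

\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, Adv. Theor. Math. Phys. {\bf 2} (1998) 231.

\bibitem{DFR} S.~Doplicher, K.~Fredenhagen and J.~E.~Roberts, Commun. Math. Phys. {\bf 172} (1995) 187.

\bibitem{PS1} A.~Pinzul and A.~Stern, ``Non-commutative $AdS_2/CFT_1$ duality: the case of massless scalar fields,'' arXiv:1707.04816.

\bibitem{APS} F.~R.~de Almeida, A.~Pinzul and A.~Stern, ``Non-commutative $AdS_2/CFT_1$ duality: the case of massive and interacting scalar fields,'' arXiv:1907.07298.

\bibitem{PS2} A.~Pinzul and A.~Stern, ``Exact solutions for scalars and spinors on quantized (Euclidean) $AdS_2$ and the correspondence principle,'' arXiv:2106.13376.

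\bibitem{LPSX} F.~Lizzi, A.~Pinzul, A.~Stern and C.~Xu, ``Asymptotic commutativity of quantized spaces: the case of $\CP^{p,q}$,'' arXiv:2006.13204.

\bibitem{Hasebe} K.~Hasebe, ``Non-compact Hopf maps and fuzzy ultra-hyperboloids,'' Nucl. Phys. B {\bf 865} (2012) 148.

\bibitem{SS} M.~Sperling and H.~C.~Steinacker, ``The fuzzy 4-hyperboloid $H^4_n$ and higher-spin in Yang--Mills matrix models,'' arXiv:1806.05907.

\bibitem{MS} A.~Manta and H.~C.~Steinacker, ``Minimal covariant quantum space-time,'' arXiv:2502.02498.

\bibitem{Berezin} F.~A.~Berezin, ``Quantization in complex symmetric spaces,'' Math. USSR Izv. {\bf 9} (1975) 341.

\bibitem{Coburn} L.~A.~Coburn, ``Singular integral operators and Toeplitz operators on odd spheres,'' Indiana Univ. Math. J. {\bf 23} (1973) 433.

\bibitem{BG} L.~Boutet de Monvel and V.~Guillemin, {\it The Spectral Theory of Toeplitz Operators}, Princeton University Press, 1981.

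\bibitem{SchSch} P.~Schmitt and M.~Sch\"otz, ``Wick rotations in deformation quantization,'' arXiv:1911.12118.

\bibitem{Schmitt} P.~Schmitt, ``Strict quantization of coadjoint orbits,'' arXiv:1907.03185.

\bibitem{BBEW} M.~Bordemann, M.~Brischle, C.~Emmrich and S.~Waldmann, ``Phase space reduction for star-products: an explicit construction for $\CP^n$,'' Lett. Math. Phys. {\bf 36} (1996) 357.

\bibitem{KV} M.~Kashiwara and M.~Vergne, ``On the Segal--Shale--Weil representations and harmonic polynomials,'' Invent. Math. {\bf 44} (1978) 1.

\bibitem{Folland} G.~B.~Folland, {\it Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Cahen} B.~Cahen, ``The harmonic representation of $SU(p,q)$ as a restriction of the metaplectic representation: complex Weyl symbols of representation operators,'' arXiv:2612.37434.

\bibitem{GS} T.~Godoy and L.~Saal, ``$L^2$ spectral decomposition on the Heisenberg group associated to the action of $U(p,q)$,'' Pacific J. Math. {\bf 193} (2000) 327.

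\bibitem{PU} M.~Pevzner and A.~Unterberger, ``Projective pseudodifferential analysis and harmonic analysis,'' arXiv:math/0605143.

\bibitem{HM} R.~Howe and C.~C.~Moore, ``Asymptotic properties of unitary representations,'' J. Funct. Anal. {\bf 32} (1979) 72.

\bibitem{Shubin} M.~A.~Shubin, {\it Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001, Chapter IV and Appendix 2.

\bibitem{Hormander} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators III}, Springer, 1985, Sections 18.5 and 18.6.

\bibitem{HT} R.~Howe and E.~C.~Tan, {\it Non-Abelian Harmonic Analysis}, Springer, 1992.

\bibitem{NS} E.~Nelson and W.~F.~Stinespring, ``Representation of elliptic operators in an enveloping algebra,'' Amer. J. Math. {\bf 81} (1959) 547.

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sections 13.14 and 13.19.

\end{thebibliography}

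\end{document}
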